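\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Haslegrave's bound\\ for judicious partitions of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Every graph has a bipartition in which both sides meet at least two thirds of the edges. Bollob\'as and Thomason proposed an analogue for $r$-uniform hypergraphs, with $r$ parts and the proportion $\frac{r}{2r-1}$, and Haslegrave obtained the proportion $\frac{r}{3r-4}$ for $r\ge4$. We give a short, self-contained proof of his theorem, based on one extremal choice and one count used twice. It treats all $r$ together, and for $r\ge 4$ it gives the slightly better proportion $\frac{r+1}{3r-2}$.
\end{abstract}

\section{Introduction}

A graph with $m$ edges always has a bipartition in which both sides meet at least $\frac{2m}{3}$ edges \cite{BS93}. For an $r$-uniform hypergraph with $m$ edges, the corresponding problem is to divide the vertices into $r$ parts which all meet at least $cm$ edges, with $c$ as large as possible. According to a conjecture of Bollob\'as and Thomason (see \cite{BRT93}, \cite{BS00}), one can take $c=\frac{r}{2r-1}$.

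Bollob\'as and Scott \cite{BS00} showed that $c=0.27$ works for every $r$. Haslegrave settled the conjecture for $r=3$ in \cite{Has12}, and proved in \cite[Theorem 5]{Has14} that, even when edges may be repeated, one can take $c=c_r$, where
\[
c_2=\frac23,\qquad c_3=\frac59,\qquad c_r=\frac{r}{3r-4}\quad(r\ge4).
\]
This is the theorem that we reprove. Lin and Zeng \cite{LZ26} have recently obtained $c=\frac{11-\sqrt{13}}{18}\approx0.4108$, which is larger than $c_r$ for $r\ge8$. Their argument is considerably longer, and combines fractional rounding, a greedy algorithm and a numerical case analysis.

Haslegrave's proof starts from a partition maximising the sum, over the parts, of the number of edges met. If only one part falls short of the target, he shrinks the others as far as possible and gives it the spare vertices. Much of the work arises because several parts may fall short. This requires two further cases, two lemmas which split and recombine parts, and an averaging lemma to show that there are enough large parts to split.

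We avoid all of this by changing the extremal problem. We maximise the same sum over $r$ disjoint sets which need not cover the vertices, and \emph{forbid any set to meet more than twice the target number of edges}. Once vertices of large degree have been removed, this cap never prevents a deficient set from accepting a vertex, so the usual lower bound on the sum survives. But the sum can no longer be concentrated in a few large sets, and it follows at once that at most one set is deficient.

The reduction to small degrees, the count in Lemma~\ref{count}(b) and the final shrinking step are Haslegrave's (see \cite{Has12}, and Lemmas 3 and 4 and Case 1 of Theorem 5 in \cite{Has14}); we prove everything that we use. The cap has a precedent in fair division, where Ghodsi, Hajiaghayi, Seddighin, Seddighin and Yami \cite{GHSSY} maximise a sum of submodular valuations truncated at twice the target. A similar bound appears in the analysis of Boehmer's greedy algorithm \cite{Boe26}. Our contribution is the observation that such a cap leaves at most one deficient set, so that shrinking alone proves the whole theorem.

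Hypergraphs are finite throughout. Repeated edges are allowed, and are always counted with multiplicity.

\section{Minimal parts}

Let $G$ be a multi-hypergraph with vertex set $V$ and maximum degree $\Delta(G)$. For $A\subseteq V$, let $d_1(A)$ count the edges with exactly one vertex in $A$, and $d_2(A)$ those with at least two. Thus $A$ meets $d(A)=d_1(A)+d_2(A)$ edges. Given a target $t>0$, call $A$ \emph{good} if $d(A)\ge t$. The following observation, from \cite{Has12} and \cite{Has14}, records what is gained by making a good set minimal under inclusion.

\begin{lemma}\label{minimal}
If $\Delta(G)<t$, then every minimal good set $W$ satisfies
\[
d_1(W)+2d_2(W)<2t.
\]
\end{lemma}

\begin{proof}
As $\Delta(G)<t$, the set $W$ contains distinct vertices $x$ and $y$. An edge with exactly one vertex in $W$ meets at least one of $W\setminus\{x\}$ and $W\setminus\{y\}$, and an edge with two or more meets both. By minimality, each of these two sets meets fewer than $t$ edges.
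\end{proof}

\section{The bound}

From now on $G$ is $r$-uniform and has $m$ edges. A \emph{capped family} is a sequence $V_1,\ldots,V_r$ of pairwise disjoint subsets of $V$ with $d(V_i)\le 2t$ for every $i$. The sets may be empty and need not cover $V$, so capped families exist. Call a capped family \emph{optimal} if it maximises $\sum_i d(V_i)$. We shall use optimality only by moving a single vertex into a set which is not good.

\begin{lemma}\label{count}
Let $r\ge2$ and $\Delta(G)<t$, and let $V_1,\ldots,V_r$ be an optimal capped family with $d(V_r)<t$.
\begin{enumerate}
\item[(a)] Every edge which misses $V_r$ is contained in $V_1\cup\cdots\cup V_{r-1}$.
\item[(b)] If $W_i\subseteq V_i$ for each $i<r$, and $u$ is the number of edges contained in $W_1\cup\cdots\cup W_{r-1}$, then
\[
\sum_{i<r}d_1(W_i)\ge ru\qquad\text{and}\qquad\sum_{i<r}d_2(W_i)\ge u.
\]
\end{enumerate}
\end{lemma}

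\begin{proof}
Moving a vertex $v\notin V_r$ into $V_r$ increases $d(V_r)$ by the number $g(v)$ of edges which contain $v$ and miss $V_r$. The new family is still capped, since $d(V_r)+g(v)<2t$ and no other set has grown. If $v$ belonged to none of the sets, optimality forces $g(v)=0$. This proves (a).

For (b), let $v\in W_i$. The move decreases $d(V_i)$ by the number of edges which meet $V_i$ only in $v$, so optimality gives
\[
g(v)\le\bigl|\{e:e\cap V_i=\{v\}\}\bigr|\le\bigl|\{e:e\cap W_i=\{v\}\}\bigr|.
\]
Sum over all $i<r$ and $v\in W_i$. The right side sums to $\sum_{i<r}d_1(W_i)$. Each of the $u$ edges misses $V_r$, and so is counted $r$ times on the left. This gives the first inequality. The second holds because each of the $u$ edges has its $r$ vertices in $r-1$ sets, and hence has at least two in the same $W_i$.
\end{proof}

We apply this count first to the sets $V_i$ themselves, to see that all but one are good, and then to minimal good subsets, to see that what remains is good too.

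\begin{theorem}\label{main}
For $r\ge1$ let
\[
b_r=\min\left\{\frac{r+1}{3r-2},\ \frac{r+2}{3r}\right\}.
\]
Every $r$-uniform multi-hypergraph with $m$ edges has a vertex partition into $r$ parts, each of which meets at least $b_rm$ edges.
\end{theorem}

\begin{proof}
We argue by induction on $r$. There is nothing to prove if $r=1$ or $m=0$, so let $r\ge2$ and $t=b_rm>0$. The definition of $b_r$ gives
\begin{equation}\label{constants}
(r+1)(m-t)\ge(2r-3)t\qquad\text{and}\qquad(r+2)(m-t)\ge(2r-2)t.
\end{equation}
If some vertex $v$ has degree at least $t$, make $\{v\}$ one part and choose from each edge $r-1$ vertices other than $v$. Since $b_{r-1}\ge b_r$, induction applied to the resulting multi-hypergraph on $V\setminus\{v\}$ supplies the other parts. So suppose that $\Delta(G)<t$.

Take an optimal capped family $V_1,\ldots,V_r$. If every $V_i$ is good, we finish by adding the unused vertices to $V_r$. Otherwise, relabel so that $d(V_r)<t$. By Lemma~\ref{count}(a), more than $m-t$ edges lie inside $V_1\cup\cdots\cup V_{r-1}$. Adding the two inequalities of Lemma~\ref{count}(b) with $W_i=V_i$, and using \eqref{constants}, we get
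\begin{equation}\label{first}
\sum_{i<r}d(V_i)>(r+1)(m-t)\ge(2r-3)t.
\end{equation}
Because of the cap, any $r-2$ terms of this sum total at most $(2r-4)t$. Hence $V_1,\ldots,V_{r-1}$ are all good.

Now choose a minimal good set $W_i\subseteq V_i$ for each $i<r$, and let $W_r=V\setminus(W_1\cup\cdots\cup W_{r-1})$. If $u$ edges miss $W_r$, then Lemma~\ref{count}(b), Lemma~\ref{minimal} and \eqref{constants} give, in turn,
\[
(r+2)u\le\sum_{i<r}\bigl(d_1(W_i)+2d_2(W_i)\bigr)<(2r-2)t\le(r+2)(m-t).
\]
Thus $d(W_r)=m-u>t$, and $W_1,\ldots,W_r$ is the desired partition.
\end{proof}

Theorem~\ref{main} contains Haslegrave's theorem in full. Indeed $b_2=\frac23$ and $b_3=\frac59$, while for $r\ge4$
\[
\frac{r+2}{3r}\ \ge\ \frac{r+1}{3r-2}\ \ge\ \frac{r}{3r-4},
\]
since each inequality reduces to $r\ge4$ on clearing denominators. So $b_r\ge c_r$ for every $r\ge 2$, with strict inequality for $r\ge5$. The values $b_5=\frac6{13}$, $b_6=\frac7{16}$ and $b_7=\frac8{19}$ also exceed the bound stated in \cite{LZ26}, but that bound is the stronger one for $r\ge8$.

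Our constants still tend to $\frac13$ rather than the conjectured $\frac12$, because the cap must leave room for a vertex of degree almost $t$. The proof of Lemma~\ref{count} works equally well with the cap $t+\Delta(G)$. With that cap, the first inequality in \eqref{first} shows that every set in an optimal family is good provided $(r-1)(t+\Delta(G))\le(r+1)(m-t)$. This allows the conjectured value $t=\frac{rm}{2r-1}$ when $\Delta(G)\le\frac{m}{2r-1}$. Reaching it in general would require a better treatment of vertices of large degree.

\end{document}
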